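# A short proof of large-scale boundary regularity for stationary Navier–Stokes flows over bumpy John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higaki, Prange and Zhuge proved large-scale Lipschitz, $C^{1,\gamma}$ and $C^{2,\gamma}$ estimates for the velocity and pressure of stationary Navier–Stokes flows over rough John boundaries. We derive all three theorems, including the existence of the boundary layers, from one compactness lemma and an induction on the order. The proof also removes the periodicity assumption from the $C^{2,\gamma}$ estimate, and the loss $\delta$ from the exponents of the nonlinear bounds.

## 1. Introduction

### Setting

Fix $L>0$. A bounded open set $G\subset\mathbb R^3$ is a *John domain with constant $L$* if it contains a point $x_0$ with the following property. Every $y\in G$ is joined to $x_0$ by an $L$-Lipschitz path $\xi:[0,|y-x_0|]\to G$, starting at $y$, such that $\operatorname{dist}(\xi(t),\partial G)\ge t/L$.

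Let $Q_r=(-r,r)^3$ and $Q_r^+=Q_r\cap\{x_3>0\}$. For an open set $\Omega$, put $D_r=\Omega\cap Q_r$. We call $\Omega$ *$\varepsilon$-admissible* if

- $\{x_3>0\}\subset\Omega\subset\{x_3>-\varepsilon\}$, and
- for each $r\ge\varepsilon$ there is a John domain $G_r$ with constant $L$ such that $D_r\subset G_r\subset D_{2r}$.

If $\Omega_*$ is a *bumpy John domain* in the sense of [HPZ], then $\varepsilon\Omega_*$ is $\varepsilon$-admissible. Their definition imposes the second condition around every point of $\{x_3=0\}$; we need it only at the origin.

For a function $f$ and a velocity–pressure pair $U=(u,p)$, write
$$
\|f\|_r=\Big(r^{-3}\int_{D_r}|f|^2\Big)^{1/2},\qquad 
\|U\|_r=\|\nabla u\|_r+\|p\|_r,\qquad 
\sigma(U)=\nabla u-pI .
$$
Since $4r^3\le|D_r|\le8r^3$, the norm $\|f\|_r$ is comparable to the $L^2$ average of $f$ on $D_r$. We write $(f)_E$ for the mean of $f$ on $E$.

Let $F\in L^2(D_R)^{3\times3}$. A pair $U\in H^1(D_R)^3\times L^2(D_R)$ *solves $S(F)$ in $D_R$* if $\operatorname{div}u=0$, if $\psi u\in H^1_0(D_R)^3$ for all $\psi\in C_c^\infty(Q_R)$, and if
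$$
\int_{D_R}(\sigma(U)+F):\nabla\phi=0\qquad\text{for all }\phi\in H^1_0(D_R)^3 .
$$
This is the system $-\Delta u+\nabla p=\operatorname{div}F$ with the no-slip condition on $\partial\Omega\cap Q_R$. As in the arguments of [HPZ], no-slip means that $\psi u$ is an admissible test function. The Navier–Stokes system is $S(-u\otimes u)$.

An *entire solution* is a pair that solves $S(0)$ in every $D_R$. Let $\mathcal A_k$ be the space of entire solutions $Z$ with $\|Z\|_r=O(r^{k-1})$ as $r\to\infty$. Thus $\mathcal A_1$ and $\mathcal A_2$ consist of the no-slip Stokes flows of at most linear and at most quadratic growth.

**Theorem 1.** *Let $0<\varepsilon<\frac12$ and $M>0$, and let $\Omega$ be $\varepsilon$-admissible. Let $U=(u,p)$ solve the Navier–Stokes system in $D_1$, with $\|\nabla u\|_1\le M$. Normalize the pressure by $(p)_{D_{1/2}}=0$.*

**(A)** *For all $r\in[\varepsilon,\frac12]$,*
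$$\|U\|_r\le C(M+M^4).$$

**(B)** *There is $Z_1\in\mathcal A_1$ such that, for all $\gamma\in[0,1]$ and $r\in[\varepsilon,\frac12]$,*
$$\|U-Z_1\|_r\le Cr^{\gamma}(M+M^{4+2\gamma}).$$

**(C)** *For each $\gamma\in[0,1)$ there is $Z_2\in\mathcal A_2$ such that, for all $r\in[\varepsilon,\frac12]$,*
$$\|U-Z_2\|_r\le Cr^{1+\gamma}(M+M^{6+2\gamma}).$$

*The constants depend only on $L$, and in (C) also on $\gamma$.*

### Previous results

For elliptic equations, large-scale Lipschitz estimates were proved over bumpy Lipschitz graphs by Kenig and Prange [KP], and over much rougher boundaries by Zhuge [Z]. For fluids, Gérard-Varet [GV] proved a uniform Hölder estimate. Higaki and Prange [HP] proved Lipschitz and $C^{1,\gamma}$ velocity estimates over Lipschitz graphs.

The best known results in our setting are the three main theorems of Higaki, Prange and Zhuge [HPZ]. They are (A)–(C) with the following differences.

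- The higher power of $M$ is increased by an arbitrary $\delta>0$, and $\gamma<1$ in (B).
- Part (C) assumes that $\Omega$ is periodic.
- In (B) and (C), the approximating solution $(w,\pi)$ may depend on $r$, although the additive constant in the pressure may not. The velocity error is measured by $r^{-1}\|u-w\|_r$, which is weaker than $\|\nabla(u-w)\|_r$.

Section 5 deduces their exact formulation from Theorem 1.

The proof in [HPZ] of the Lipschitz estimate uses a large-scale Meyers estimate, nontangential maximal function estimates, a large-scale Calderón–Zygmund theory and a large-scale Sobolev embedding. The first-order boundary layers then require the construction and estimation of the Stokes Green function. The second-order layers require Fourier analysis.

Higaki and Zhuge [HZ] later reached all orders for the linear Stokes system in periodic domains. Higaki, Lu and Zhuge [HLZ] applied the approach of [HPZ] to rough pipes. We know of no earlier simplification of the proof in [HPZ].

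### What is new

Our proof uses none of the tools just listed, and no Caccioppoli inequality. It rests on three observations.

1. If velocity and pressure are treated as one unknown, the local energy identity gives strong compactness of the velocity gradients. Correctors of order $k$ then give a Schauder estimate of order $k$, with a force term.
2. A Stokes polynomial cut off at $\{x_3=0\}$ solves the rough problem with a force supported in the thin layer. The estimate of order $k$ removes this force and produces correctors of order $k+1$. Order zero needs no corrector, so the induction can start.
3. The nonlinearity is handled by three applications of the same linear estimate.

The compactness method is due to Avellaneda and Lin [AL], and was applied to rough boundaries in [GV, KP, HP]. Alternating between regularity estimates and the construction of correctors is an idea from stochastic homogenization [FO, FR, AKM]. Estimating the pressure on the sets $G_r$, as in Lemma 2(i), follows [HPZ].

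No result of [HPZ] is used. We do not reprove its auxiliary results, such as the Green function bounds. As usual with compactness, the constants $C$ are not computed.

## 2. Preliminaries

Beyond basic Sobolev space theory, we use two published facts. Both are also inputs to [HPZ].

**The divergence equation** [ADM, Theorem 4.1]. Let $G$ be a John domain with constant $L$, and let $f\in L^2(G)$ have mean zero. Then there is $\phi\in H^1_0(G)^3$ with
$$
\operatorname{div}\phi=f,\qquad \|\nabla\phi\|_{L^2(G)}\le C(L)\|f\|_{L^2(G)}. \tag{1}
$$

**Regularity at a flat boundary** [Ga, §§IV.4–IV.5]. Let $\Omega=\{x_3>0\}$, and let $U$ solve $S(0)$ in $Q_1^+$. Then $U$ is smooth on $\overline{Q^+_{1/2}}$, and its $C^m$ norm there is at most $C_m\|U\|_1$ for every $m$.

We extend functions on $D_R$ by zero to $Q_R$. If $U$ solves $S(F)$ in $D_R$ with $R>\varepsilon$, then $u\in H^1(Q_R)^3$ and $u=0$ for $x_3<-\varepsilon$. So $u$ has zero trace on the bottom face of $Q_r$ whenever $\varepsilon\le r\le R$. The Poincaré and Sobolev inequalities on this cube give
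$$
\|u\|_r\le Cr\|\nabla u\|_r,\qquad \|u\otimes u\|_r\le Cr^2\|\nabla u\|_r^2 . \tag{2}
$$

### Stokes polynomials

Let $\mathcal P_k$ be the space of polynomial pairs $P=(h,\ell)$ with $\deg h\le k$ and $\deg\ell\le k-1$ such that
$$
-\Delta h+\nabla\ell=0,\qquad \operatorname{div}h=0,\qquad h|_{x_3=0}=0 .
$$
In particular $\mathcal P_0=\{0\}$, and $\mathcal P_1$ is spanned by $(x_3e_1,0)$, $(x_3e_2,0)$ and $(0,1)$.

Each $P\in\mathcal P_k$ is a sum of homogeneous parts $P^{(j)}=(h_j,\ell_j)\in\mathcal P_j$, where $h_j$ has degree $j$ and $\ell_j$ has degree $j-1$. Put
$$
|P|_r=\sum_{j=1}^k r^{j-1}\sup_{Q_1}\big(|\nabla h_j|+|\ell_j|\big).
$$
Then $\|P\|_r\le C|P|_r$, and
$$
|P|_r\le|P|_R\le(R/r)^{k-1}|P|_r\qquad(r\le R). \tag{3}
$$

Suppose $U$ solves $S(0)$ in $Q_1^+$ and $\|U\|_1\le1$. The Taylor polynomials of $u$ and $p$ at the origin, of degrees $k$ and $k-1$, form an element $P\in\mathcal P_k$. Flat regularity gives a constant $C_0=C_0(k)$ such that
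$$
|P|_1\le C_0,\qquad \|U-P\|_r\le C_0r^k\quad(0<r\le\tfrac12), \tag{4}
$$
where the norms are taken on $Q_r^+$.

### Scaling

Replace $\Omega,u,p,F$ by $R^{-1}\Omega$, $R^{-1}u(R\,\cdot)$, $p(R\,\cdot)$, $F(R\,\cdot)$. This preserves $L$, the system $S(F)$ and the space $\mathcal P_k$. It replaces $\varepsilon$ by $\varepsilon/R$, and it turns $\|U\|_{Rr}$, $\|F\|_{Rr}$, $|P|_{Rr}$ into $\|U\|_r$, $\|F\|_r$, $|P|_r$.

### Two lemmas

**Lemma 2.** *Let $\Omega$ be $\varepsilon$-admissible and $r\ge\varepsilon$. The following hold with $C=C(L)$.*

*(i) If $U$ solves $S(F)$ in $D_{2r}$, then $\|p-(p)_{D_r}\|_r\le C(\|\nabla u\|_{2r}+\|F\|_{2r})$.*

*(ii) For every $F\in L^2(D_r)^{3\times 3}$ there is a solution $V$ of $S(F)$ in $D_r$ with $\|V\|_r\le C\|F\|_r$.*

*Proof.* (i) Apply (1) on $G_r$ to $f=p-(p)_{G_r}$, and test the equation with $\phi$:
$$
\int_{G_r}f^2=\int_{G_r}(\nabla u+F):\nabla\phi\le C\|\nabla u+F\|_{L^2(D_{2r})}\|f\|_{L^2(G_r)} .
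$$
The claim follows because $\|p-(p)_{D_r}\|_{L^2(D_r)}\le\|f\|_{L^2(G_r)}$.

(ii) Extend $F$ by zero to $G_r$. The Riesz representation theorem gives a divergence-free $v\in H^1_0(G_r)^3$, with $\|\nabla v\|_{L^2}\le\|F\|_{L^2}$, such that the functional
$$\phi\mapsto\int_{G_r}(\nabla v+F):\nabla\phi$$
vanishes on divergence-free fields in $H_0^1(G_r)^3$. By (1), it is a bounded linear functional of $\operatorname{div}\phi$. It therefore equals $\int q\operatorname{div}\phi$ for some $q$ with $\|q\|_{L^2}\le C\|F\|_{L^2}$. Restrict $V=(v,q)$ to $G_r\cap Q_r=D_r$. ∎

**Lemma 3 (compactness).** *Let $\Omega_n$ be $\varepsilon_n$-admissible, with $\varepsilon_n\to0$. Let $U_n=(u_n,p_n)$ solve $S(F_n)$ in $\Omega_n\cap Q_1$, with $\|U_n\|_1\le1$ and $\|F_n\|_1\to0$. Then, along a subsequence,*
$$
\nabla u_n\to\nabla u\ \text{ strongly in }L^2(Q_{1/2}),\qquad p_n\rightharpoonup p\ \text{ weakly in }L^2(Q_1),
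$$
*where $U=(u,p)$ is the zero extension of a solution of $S(0)$ in $Q_1^+$ with $\|U\|_1\le1$.*

*Proof.* By (2) and Rellich's theorem, we may assume that $u_n\to u$ weakly in $H^1(Q_1)$ and strongly in $L^2(Q_1)$, and that $p_n\rightharpoonup p$ in $L^2(Q_1)$. The limits vanish for $x_3<0$, so $u$ has zero trace on $\{x_3=0\}$. Test functions in $H_0^1(Q_1^+)^3$ are admissible for every $n$. Hence $U$ solves $S(0)$ in $Q_1^+$, and $\|U\|_1\le 1$ by lower semicontinuity.

Take $0\le\psi\in C_c^\infty(Q_1)$ with $\psi=1$ on $Q_{1/2}$. Testing with $\psi u_n$ gives
$$
\int\psi|\nabla u_n|^2=-\int\sigma(U_n):(u_n\otimes\nabla\psi)-\int F_n:\nabla(\psi u_n).
$$
Here $\sigma(U_n)$ converges weakly in $L^2$, while $u_n$ converges strongly and $F_n\to0$. So the right side tends to $-\int\sigma(U):(u\otimes\nabla\psi)$. Testing the limit equation with $\psi u$ shows that this equals $\int\psi|\nabla u|^2$. Together with weak convergence, we obtain $\int\psi|\nabla u_n-\nabla u|^2\to0$. ∎

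## 3. The linear theory

Let $\Omega$ be $\varepsilon$-admissible. A *corrector map of order $k$ with constant $A$* is a linear map $W$ from $\mathcal P_k$ to the entire solutions such that
$$
\|WP-P\|_r\le A(\varepsilon/r)^{1/2}|P|_r\qquad(r\ge\varepsilon). \tag{5}
$$
This notion is invariant under scaling. It implies
$$
\|WP\|_r\le C|P|_r\qquad(r\ge\varepsilon), \tag{6}
$$
so $WP\in\mathcal A_k$. The zero map is a corrector map of order $0$.

In Lemma 4 and Proposition 5, $W$ is any corrector map of order $k$ with constant $A$. All constants depend only on $k,\beta,A,L$.

**Lemma 4.** *Let $\beta<k$. There are $0<\eta\le\theta\le\frac14$ with the following property. Let $m>0$, and let $U$ solve $S(F)$ in $D_r$, with*
$$
\varepsilon\le\eta r,\qquad\|U\|_r\le m,\qquad\|F\|_r\le\eta m .
$$
*Then some $P\in\mathcal P_k$ satisfies $|P|_r\le C_0m$ and $\|U-WP\|_{\theta r}\le\theta^\beta m$.*

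*Proof.* By scaling and linearity, assume $r=m=1$. Fix $\theta\le\frac14$, to be chosen below, and suppose that no $\eta$ works. Then there are counterexamples $\Omega_n,W_n,U_n,F_n$ with $\varepsilon_n\to0$ and $\|F_n\|_1\to0$. Let $U$ be the limit given by Lemma 3, and let $P$ be its Taylor polynomial from (4).

The pair $(v_n,q_n)=U_n-W_nP$ solves $S(F_n)$. Let $(v,q)$ be the zero extension of $(U-P)|_{Q_1^+}$. The measure of $(\Omega_n\cap Q_1)\setminus Q_1^+$ tends to zero, so Lemma 3 and (5) give
$$\nabla v_n\to\nabla v\ \text{ in } L^2(Q_{1/2}),\qquad q_n\rightharpoonup q\ \text{ in } L^2(Q_1).$$
For large $n$, Lemma 2(i) gives
$$
\|U_n-W_nP\|_\theta\le C\Big(\|\nabla v_n\|_{2\theta}+\|F_n\|_{2\theta}+\theta^{-3}\Big|\int_{Q_\theta}q_n\Big|\Big).
$$
The right side converges. By (4), its limit is at most $C_1\theta^k$, where $C_1$ depends only on $k$ and $L$.

Choose $\theta$ so that $C_1\theta^k<\theta^\beta$. Then $P$ satisfies the conclusion for large $n$, a contradiction. ∎

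**Proposition 5 (Schauder estimate).** *Suppose that $k-1<\beta<k$, or that $k=0$ and $\beta<0$. Let $R\ge\varepsilon$ and $m>0$. Let $U$ solve $S(F)$ in $D_R$, with*
$$
\|U\|_R\le m,\qquad \|F\|_r\le m(r/R)^\beta\quad(\varepsilon\le r\le R).
$$
*Then there is $P\in\mathcal P_k$ such that*
$$
|P|_R\le Cm,\qquad\|U-WP\|_r\le Cm(r/R)^\beta\quad(\varepsilon\le r\le R).
$$

*Proof.* Take $\theta$ and $\eta$ from Lemma 4, and normalize so that $R=1$ and $m=\eta$. Let $r_j=\theta^j$, and let $J\ge0$ be the first index with $\eta r_J<\varepsilon$. Then $r_J\ge\varepsilon$, because $r_0\ge\varepsilon$ and $\theta\ge\eta$.

Subtracting an entire solution does not change $F$. We may therefore apply Lemma 4 successively at $r_0,\dots,r_{J-1}$. This gives $P_0,\dots,P_{J-1}\in\mathcal P_k$ with
$$
|P_j|_{r_j}\le C_0r_j^\beta,\qquad\Big\|U-W\sum_{j<i}P_j\Big\|_{r_i}\le r_i^\beta\quad(0\le i\le J).
$$
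Put $P=\sum_{j<J}P_j$. If $k\ge1$, then (3) and $\beta>k-1$ give
$$
\Big|\sum_{i\le j<J}P_j\Big|_{r_i}\le C_0\sum_{j\ge i}(r_i/r_j)^{k-1}r_j^\beta\le Cr_i^\beta .
$$
If $k=0$, the left side is zero. In both cases $|P|_1\le C$, and (6) yields $\|U-WP\|_{r_i}\le Cr_i^\beta$ for $0\le i\le J$.

Finally, each $r\in[\varepsilon,1]$ lies in $[\eta r_i,r_i]$ for some $i\le J$, and then $\|\cdot\|_r\le\eta^{-3/2}\|\cdot\|_{r_i}$. ∎

**Proposition 6 (existence of correctors).** *For each $k\ge0$, every $\varepsilon$-admissible set has a corrector map of order $k$, with constant depending only on $k$ and $L$.*

*Proof.* The case $k=0$ is trivial. Suppose $W$ has been constructed on $\mathcal P_k$. By linearity, it suffices to construct $WP$ satisfying (5) for each $P$ in a fixed basis of the homogeneous elements of degree $k+1$. Normalize these so that $|P|_r=r^k$.

On $\Omega$, put
$$
P^+=\mathbf 1_{\{x_3>0\}}P,\qquad F=\mathbf 1_{\{x_3\le0\}}\sigma(P).
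$$
The velocity of $P$ vanishes on $\{x_3=0\}$. So the velocity of $P^+$ is locally Lipschitz, is divergence-free, and satisfies the no-slip condition. Moreover, $\sigma(P^+)+F=\sigma(P)$ has zero divergence. Hence $P^+$ solves $S(F)$ in every $D_R$.

Set $\beta=k-\frac12$. Since $|D_r\setminus Q_r^+|\le4\varepsilon r^2$,
$$
\|F\|_r+\|P^+-P\|_r\le C\varepsilon^{1/2}r^{\beta}\qquad(r\ge\varepsilon). \tag{7}
$$

For each $R>\varepsilon$, Lemma 2(ii) gives a solution $V_R$ of $S(F)$ in $D_R$ with $\|V_R\|_R\le C\varepsilon^{1/2}R^\beta$. Apply Proposition 5 at order $k$, with $m=C\varepsilon^{1/2}R^\beta$. It gives $P_R\in\mathcal P_k$ such that
$$
\|V_R-WP_R\|_r\le C\varepsilon^{1/2}r^\beta\qquad(\varepsilon\le r\le R).
$$
The right side does not depend on $R$. By (2) and a diagonal argument, $V_R-WP_R$ converges weakly in every $H^1(D_r)^3\times L^2(D_r)$ along a sequence $R\to\infty$.

The solutions of $S(F)$ in $D_r$ form a closed affine subspace, which is therefore weakly closed. So the limit $V$ solves $S(F)$ in every $D_r$, and $\|V\|_r\le C\varepsilon^{1/2}r^\beta$ for $r\ge\varepsilon$.

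Define $WP=P^+-V$. This is an entire solution, and (7) gives (5). ∎

From now on, $W$ denotes the map constructed in Proposition 6.

## 4. Proof of Theorem 1

Let $F=-u\otimes u$, and put
$$
\rho=\tfrac12(1+M)^{-2},\qquad\Lambda=M(1+M)^3,\qquad t=r/\rho .
$$
Note that $\rho^2\Lambda\le1$.

**Step 1: a crude bound.** Since $\|\nabla u\|_r\le r^{-3/2}M$, inequality (2) gives $\|F\|_r\le CM^2/r$ for $\varepsilon\le r\le1$. Lemma 2(i) and the normalization of $p$ then give $\|U\|_{1/2}\le C(M+M^2)$. Proposition 5, with $k=0$, $\beta=-1$ and $R=\frac12$, yields
$$
\|U\|_r\le C\,\frac{M+M^2}{r}\le C\Lambda t^{-1}\qquad(\varepsilon\le r\le\tfrac12). \tag{8}
$$

**Step 2: scales below $\rho$.** Fix $\beta\in(1,2)$. We claim that some $P\in\mathcal P_2$ satisfies
$$
|P|_\rho\le C\Lambda,\qquad\|U-WP\|_r\le C\Lambda t^\beta\quad(\varepsilon\le r\le\rho). \tag{9}
$$
If $\rho<\varepsilon$, take $P=0$. Otherwise, (8) gives $\|U\|_\rho\le C\Lambda$. For $r\in[\varepsilon,\rho]$, inequality (2) and $\rho^2\Lambda\le1$ show that
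$$
\|U\|_r\le C\Lambda t^{-a}\quad\Longrightarrow\quad\|F\|_r\le C'\Lambda t^{2-2a}. \tag{10}
$$
By (8) we may take $a=1$ here, so $\|F\|_r\le C\Lambda$ on $[\varepsilon,\rho]$.

Now take $a=1-\beta/2>0$. Since $t\le1$, we have $\|F\|_r\le C\Lambda t^{-a}$. Proposition 5, with $k=0$, exponent $-a$ and $R=\rho$, gives $\|U\|_r\le C\Lambda t^{-a}$.

By (10), it follows that $\|F\|_r\le C\Lambda t^\beta$. Proposition 5, with $k=2$ and $R=\rho$, now gives (9).

**Step 3: conclusion.** Put $Z_1=WP^{(1)}\in\mathcal A_1$ and $Z_2=WP\in\mathcal A_2$. By (6) and $|P|_\rho\le C\Lambda$,
$$
\|Z_1\|_r\le C\Lambda,\qquad\|Z_2-Z_1\|_r\le C\Lambda t\qquad(r\ge\varepsilon).
$$
Combine these bounds with (9) when $t\le1$, and with (8) when $t\ge1$. For all $r\in[\varepsilon,\frac12]$ we obtain
$$
\|U\|_r\le C\Lambda,\qquad
\|U-Z_1\|_r\le C\Lambda\min(t,1),\qquad
\|U-Z_2\|_r\le C\Lambda\min(t^\beta,t).
$$

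For (A) and (B), choose $\beta=\frac32$ and use $\min(t,1)\le t^\gamma$. For (C), choose $\beta=\max(\frac32,1+\gamma)$ and use $\min(t^\beta,t)\le t^{1+\gamma}$. All three statements follow, because
$$
\Lambda t^s=(2r)^sM(1+M)^{3+2s}\le Cr^s(M+M^{4+2s})\qquad(0\le s\le2).\qquad\blacksquare
$$

## 5. The formulation with boundary layers

In [HPZ], the approximating spaces are written as spans of polynomials corrected by boundary layers. We check that every choice of boundary layers gives our spaces $\mathcal A_k$.

Let $P\in\mathcal P_k$ be homogeneous of degree $j$. A *boundary layer* for $P$ is a pair $V$ such that $P+V$ is an entire solution and $\|V\|_r=o(r^{j-1})$ as $r\to\infty$. Proposition 6 provides one, namely $WP-P$.

**Proposition 7 (Liouville theorem).** *Let $(P_i)$ be a basis of $\mathcal P_k$ consisting of homogeneous elements, and let $V_i$ be any boundary layer for $P_i$. Then $(P_i+V_i)$ is a basis of $\mathcal A_k$.*

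*Proof.* Define the linear map $T:\mathcal P_k\to\mathcal A_k$ by $TP_i=P_i+V_i$. Equivalence of norms on $\mathcal P_k$ and scaling give $\|P\|_r\ge c|P|_r$. They also give $\|TP-P\|_r\le o(1)|P|_r$, uniformly in $P$. Hence $\|TP\|_r\ge\frac c2|P|_r$ for large $r$, and the same holds for $W$. In particular $T$ is injective. By counting dimensions, it suffices to show that $W$ maps onto $\mathcal A_k$.

Let $Z\in\mathcal A_k$ and fix $r>\varepsilon$. Proposition 5 with $F=0$ gives
$$
\inf_{P\in\mathcal P_k}\|Z-WP\|_r\le C(r/R)^{k-1/2}\|Z\|_R\longrightarrow0\qquad(R\to\infty).
$$
Since $\mathcal P_k$ is finite-dimensional, the infimum is attained. By (2), $Z=WP_r$ on $D_r$ for some $P_r\in\mathcal P_k$. The lower bound for $W$ shows that $P_r$ is independent of $r$ for large $r$. Thus $Z\in W\mathcal P_k$. ∎

Now let $\Omega_*$ be a bumpy John domain. The space $\mathscr Q_1$ of [HPZ] is spanned by the pairs $P+V$ with $P=(x_3e_1,0)$ and $P=(x_3e_2,0)$. For periodic $\Omega_*$, their space $\mathscr Q_2$ is spanned by the pairs $P+V$, with $P$ running through a basis of the homogeneous elements of degree two.

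Their pairs $V$ are boundary layers in the above sense, by the way they are specified.

- At first order, the energy of $V$ on vertical unit columns is required to be uniformly bounded. This gives $\|V\|_r=O(r^{-1/2})$.
- At second order, $V$ is a linear combination of a first-order layer multiplied by $x_1$ or $x_2$, a velocity with bounded gradient, and a periodic pair with finite energy per cell. With (2), this gives $\|V\|_r=O(r^{1/2})$.

The remaining basis element $(0,1)$ has the boundary layer $0$. Proposition 7 therefore gives, on $\Omega_*$,
$$
\mathcal A_1=\mathscr Q_1\oplus\mathbb R(0,1),\qquad
\mathcal A_2=\mathscr Q_1\oplus\mathscr Q_2\oplus\mathbb R(0,1).
$$

On $\Omega=\varepsilon\Omega_*$, the solutions in Theorem 1 can thus be written as
$$
\begin{aligned}
Z_1&=\big(\varepsilon w(x/\varepsilon),\ \pi(x/\varepsilon)+\bar P_1\big),\\
Z_2&=\big(\varepsilon w_1(x/\varepsilon)+\varepsilon^2w_2(x/\varepsilon),\ \pi_1(x/\varepsilon)+\varepsilon\pi_2(x/\varepsilon)+\bar P_2\big).
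\end{aligned}
$$
Here $(w,\pi),(w_1,\pi_1)\in\mathscr Q_1$ and $(w_2,\pi_2)\in\mathscr Q_2$, and the constants $\bar P_1,\bar P_2$ do not depend on $r$.

If $z_j$ is the velocity of $Z_j$, then (2) gives $r^{-1}\|u-z_j\|_r\le C\|U-Z_j\|_r$. Also, $M+M^s\le2(M+M^{s+\delta})$ for $s\ge1$ and $\delta>0$. Hence (A), (B) and (C) imply the three main theorems of [HPZ] as stated there.

**Remark.** Let $U$ solve $S(0)$ in $D_R$. Apply Proposition 5 at order $k+1$, with $\beta=k+\frac12$, and use (6) to discard the part of $P$ of degree $k+1$. This gives $Z\in\mathcal A_k$ with
$$\|U-Z\|_r\le C(r/R)^k\|U\|_R\qquad(\varepsilon\le r\le R).$$
Together with Lemma 2(i) and Proposition 7, this extends the regularity and Liouville theorems of [HZ], in dimension three, to non-periodic boundaries.
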